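\documentclass{amsproc}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Hidden hierarchies on Birkhoff strata]{Hidden dispersionless KP hierarchies on Birkhoff strata and deformations of algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hidden Burgers-Hopf hierarchy of Kodama and Konopelchenko is an integrable deformation of hyperelliptic curves, attached to the Birkhoff strata of the KdV Grassmannian. We treat the same problem for all smooth curves and all strata, without imposing a reduction. A stratum is labelled by a Weierstrass semigroup, and we determine exactly which strata carry a non-stationary solution. Their gap sets form two explicit series. When the marked point is a Weierstrass point, we also find all solutions near a generic time. Each of them conserves a differential, moves finitely many of its simple zeros, has Riemann invariants, and is given by a hodograph formula.
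\end{abstract}

\maketitle

\section{Introduction: Hidden hierarchies on the Birkhoff strata}

The hidden dispersionless KP (dKP) hierarchy is the system
\begin{equation}\label{hier}
\frac{\partial Q_n}{\partial t_m}=\frac{\partial Q_m}{\partial t_n},
\qquad m,n\in H,\quad m,n>0,
\end{equation}
for the canonical basis of the ring of functions on an algebraic curve. To define it, let $C$ be a smooth complex projective curve of genus $g$, with a point $\infty$ and a formal local parameter $z^{-1}$ at that point. The functions regular outside $\infty$ form a subalgebra $W\subset{\mathbb C}((z^{-1}))$. Their degrees in $z$ form the Weierstrass semigroup $H$, and the $g$ positive integers missing from $H$ form the gap set $G$. The space $W$ has a unique basis
\begin{equation}\label{basis}
Q_0=1,\qquad Q_n=z^n+\sum_{j<n,\ j\notin H}a_{nj}z^j,\quad n\in H,
\end{equation}
where $j$ runs over gaps and negative integers. We denote by $\Sigma_H$ the set of all such $W$ with given $H$. It consists of the points of a Birkhoff stratum which are coordinate rings of smooth curves, and we call it simply a stratum.

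The times range over a convex open set in the space ${\mathbb C}^\infty$ of finitely supported sequences. A solution on $\Sigma_H$ is a family $W(t)\in\Sigma_H$ which satisfies (\ref{hier}) and whose coefficients $a_{nj}$ are holomorphic on each finite dimensional slice. It is \emph{stationary} if $W(t)$ is constant. We call $H$ \emph{ordinary} if $G=\{1,\dots,g\}$, and \emph{special} otherwise. Thus $H$ is special when $\infty$ is a Weierstrass point, that is, when the least positive element $n_1$ of $H$ is smaller than the last gap $\ell_g$.

\begin{Example}\label{bh}
For $g=0$ the system (\ref{hier}) is the dKP hierarchy. For $H=\langle2,2g+1\rangle$ with the constraint $Q_2=z^2=k$, we have
\[
p^2=\prod_{i=0}^{2g}(k-\kappa_i),\qquad Q_{2j}=k^j,\qquad
Q_{2(g+j)+1}=\Big(\frac{k^{g+j+\frac12}}{p}\Big)_{+}p .
\]
This is the hidden Burgers-Hopf hierarchy ${\rm BH}_g$ of Kodama and Konopelchenko \cite{KK}. They proved that its flows commute, that the $\kappa_i$ are Riemann invariants (see also \cite{FP}), and that it has hodograph solutions. They also pointed to the hidden dKP hierarchy and its Gel'fand-Dikii reductions as the next case to study.
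\end{Example}

On a special stratum the flows must preserve the Weierstrass condition, so the system is overdetermined. One then asks which strata have non-stationary solutions, and what these solutions are. To state the answer, let $G'$ be the gap set of a point on a smooth curve of genus $\gamma\ge0$, and let $e\ge2$. We call a set $G$ of $g$ positive integers \emph{admissible} if, for some such $G'$ and $e$, one of the following holds:
\begin{enumerate}
\item[(I)] $G$ consists of $eG'$ and the $g-\gamma$ smallest positive integers not divisible by $e$, and $2g-1>e(2\gamma-1)$.
\item[(II)] $G$ consists of $eG'$ and the $g-\gamma$ smallest positive integers not in $eG'$, with $\gamma\ge1$ and $2g-1\ge(e+1)(2\gamma-1)$.
\end{enumerate}
The strata of ${\rm BH}_g$ are the case $\gamma=0$, $e=2$ of (I). The ordinary strata are the case $\gamma=0$, $e>g$.

We prove that \emph{$\Sigma_H$ carries a non-stationary solution if and only if $G$ is admissible} (Theorem \ref{strata}). We also prove that \emph{on a special stratum every non-stationary solution conserves a differential, and near a generic time it is a hodograph solution of a diagonal system for the motion of simple zeros of that differential} (Theorem \ref{solutions}). In particular, the constraint on $Q_2$ in Example \ref{bh} is preserved automatically for $g\ge2$, and smooth $(n,s)$-curves with $3\le n<s$ do not move at all.

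\begin{Remark}
The results of \cite{KK} have been developed in two directions. Konopelchenko, Mart\'{\i}nez Alonso and Medina \cite{KMM1} classified the plane curves $p^N=\sum u_n(k)p^{N-n}$ whose degrees satisfy a sufficient consistency condition for deformations. For $N\ge5$ these curves are linear in $k$, hence rational. In \cite{KMM2} they described the hyperelliptic hodograph solutions by the Euler-Poisson-Darboux equation. Konopelchenko and Ortenzi studied subalgebras in the Birkhoff strata \cite{KO1}. They treated the closedness conditions (\ref{hier}) on the hyperelliptic strata with $Q_2=z^2$ \cite{KO2}, and derived the first equations on the ordinary strata of genus one and two \cite{KO3}. These works construct particular hierarchies. As far as we know, neither a criterion for a general stratum nor a description of all solutions on the special strata has been given.

Several of our tools are classical. The variational formula (\ref{rauch}) is of the type due to Schiffer and Rauch \cite{Ra}, and products of differentials describe tangent spaces to Weierstrass loci in \cite{Di}. Branch points serve as Riemann invariants in the Whitham hierarchies and related systems \cite{Kr,KoKo,Od}, where differentials are normalized by their periods. Our construction follows the same pattern with a normalization by the gaps, and uses Tsarev's hodograph method \cite{Ts}. The main new point is that on special strata there are no other solutions.
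\end{Remark}

The paper is organized as follows. In Section 2 we show how a Schiffer variation tangent to a stratum restricts the semigroup. In Section 3 we construct the hierarchies and solve their Cauchy problem. In Section 4 we classify the solutions and the strata. Section 5 contains further remarks.

\section{Grassmannian structure of the deformations}

Points of $C$ other than $\infty$ will be called finite. We write $\res$ for the coefficient of $dz/z$. On a rational differential it equals the sum of the residues at the finite points. Put $a_{nj}=0$ for $j>n$, and define
\begin{equation}\label{dual}
\omega_j=\Big(z^{-j}-\sum_{n\in H}a_{nj}z^{-n}\Big)\frac{dz}{z},
\qquad j\in{\mathbb Z}\setminus H .
\end{equation}
Then $\res(Q_n\omega_j)=0$. By the residue theorem and the Riemann-Roch theorem, the annihilator $W^\perp$ of $W$ is the space $W\,dW$ of rational differentials without finite poles, and the $\omega_j$ form a basis of it. The $\omega_\ell$ with $\ell\in G$ form a basis of the holomorphic differentials. An element of $W^\perp$ which has no terms $z^{-j}dz/z$ with $j\notin H$ is zero.

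Let $s$ be a local parameter at a finite point $P$. We write $f'(P)$ and $\omega(P)$ for the values of $df/ds$ and $\omega/ds$. There is a unique differential $\theta_P=(s^{-2}+O(1))ds$ which is regular outside $P$ and has no terms $z^{-\ell}dz/z$ with $\ell\in G$. Computing $\res(Q_n\theta_P)$, we find
\begin{equation}\label{theta}
\theta_P=\sum_{n\in H}Q_n'(P)\,z^{-n}\frac{dz}{z}.
\end{equation}

Now consider a holomorphic family in $\Sigma_H$. Let $K$ be an algebraic closure of the fraction field of the ring of holomorphic functions of the parameters. From now on $W$ denotes the $K$-span of the $Q_n$. It is the ring of a smooth curve $C$ over $K$, with function field $F\subset K((z^{-1}))$. Any finite set of elements of $K$ consists of holomorphic functions near a generic value of the parameters, so statements over $K$ describe the family near such a value.

A derivation $D$ of $K$ acts on Laurent series coefficientwise, with $Dz=0$, and commutes with $d$. Suppose that it maps $F$ into $F$. Then on expansions at a finite point we have
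\begin{equation}\label{local}
Df=\bar Df+(Ds)\,\partial_sf,\qquad D(f\,ds)=(\bar Df)\,ds+d(f\,Ds),
\end{equation}
where $\bar D$ differentiates the coefficients of a series in $s$. Indeed, for $s\in F$ the two sides of the first formula are derivations which agree on $K(s)$, and $F$ is algebraic over $K(s)$. By continuity the formulas hold for formal parameters $s$ as well.

We call $D$ \emph{regular} at the point if $Ds$ has no pole. If $D$ is regular at all finite points, then $DQ_n\in W$, and (\ref{basis}) forces $DQ_n=0$. We call $D$ a \emph{Schiffer derivation at $P$} if it is regular at all other finite points, and $Ds=c/s+O(1)$ with $c\ne0$ at $P$. In this case the residue theorem gives
\begin{equation}\label{rauch}
Da_{nj}=\res(\omega_j\,DQ_n)=c\,Q_n'(P)\,\omega_j(P).
\end{equation}

For the rest of this section $D$ is a Schiffer derivation at $P$. Define
\[
\nu=\min\{n: Q_n'(P)\ne0\},\qquad \lambda=\max\{j:\omega_j(P)\ne0\}.
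\]
Since $Da_{\nu\lambda}\neq0$, we have $\lambda<\nu$. By (\ref{rauch}), $D$ annihilates $Q_n$ for $n<\nu$ and $\omega_j$ for $j>\lambda$. We record the positive indices of these elements in the set
\[
J=\{n\in H:0<n<\nu\}\cup\{\ell\in G:\ell>\lambda\}.
\]

\begin{Lemma}\label{fixed}
A nonzero rational differential annihilated by $D$ has a simple zero at $P$. Suppose that $D$ annihilates some $f\in F\setminus K$. Then $K$ and $\{h\in F:Dh=0\}$ generate the function field of a curve $C'$, the covering $\pi:C\to C'$ is ramified at $P$, and every rational differential annihilated by $D$ is a pull-back from $C'$.
\end{Lemma}

\begin{proof}
If $\eta=(bs^k+\cdots)ds$ with $b\ne0$, then $D\eta=((k-1)cb\,s^{k-2}+\cdots)ds$ by (\ref{local}). So $D\eta=0$ implies $k=1$.

In particular $df$ has a simple zero, and we may choose $s$ so that $f=\kappa+s^2$ with $\kappa\in K$. Then $Df=0$ gives $Ds=-D\kappa/(2s)$, so $D$ commutes with $s\mapsto-s$. If $Dh=0$, then $D$ annihilates the odd part of $h$. The differential of an odd series cannot have a simple zero, so the computation above shows that this odd part vanishes. Hence the function field of $C'$ lies in $K((s^2))$, and $\pi$ is ramified at $P$. Finally, $D\eta=0$ implies $D(\eta/df)=0$.
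\end{proof}

This determines the semigroup.

\begin{Proposition}\label{key}
Let $D$ be a Schiffer derivation.
\begin{enumerate}
\item[(a)] Suppose that $D$ annihilates an element of $F\setminus K$. Let $e$ be the ramification index of $\pi$ at $\infty$, and $G'$ the gap set of $\pi(\infty)$. Then $e$ divides every element of $J$. The set $G$ consists of $eG'$ and the smallest positive integers outside $e{\mathbb Z}$ if $\deg\pi=e$, or outside $eG'$ if $\deg\pi>e$. If $H$ is special, then $e\ge2$.
\item[(b)] In all cases $G$ is admissible.
\item[(c)] If $H$ is special, then the elements of $J$ have a common divisor greater than one, $\lambda$ is a gap, and $\nu-\lambda\le2$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Assume first the hypothesis of (a), and let $u$ be a local parameter at $\pi(\infty)$. A differential with leading term $u^jdu/u$ pulls back to one whose leading term is proportional to $z^{-ej}dz/z$. It is holomorphic if and only if its pull-back is. Therefore $eG'\subset G$, and by Lemma \ref{fixed} every gap greater than $\lambda$ lies in $eG'$. The $Q_n$ with $n<\nu$ are also pull-backs, so $e$ divides all elements of $J$.

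If $\deg\pi=e$, functions with a single pole at $\pi(\infty)$ pull back to elements of $W$, so $G\cap e{\mathbb Z}=eG'$. A positive integer not divisible by $e$ is not in $J$. Hence it is a gap exactly when it is less than $\nu$. If $\deg\pi>e$, no nonconstant element of $W$ is a pull-back, since its polar set would be a union of fibers. So $\nu=n_1$ and $G=\{1,\dots,\nu-1\}\cup eG'$.

Let $\gamma$ be the genus of $C'$. Since $\pi$ is ramified at $P$, the Riemann-Hurwitz formula gives
\[
2g-2\ge(2\gamma-2)\deg\pi+e .
\]
If $\deg\pi=e$, then $e\ge2$ and this is the inequality in (I). Let $\deg\pi>e$. If $\gamma=0$, then $H$ is ordinary. If $\gamma\ge1$, we obtain the inequality in (II). For $e=1$ it gives $g\ge2\gamma$, so that $G'\subset\{1,\dots,g\}$ and $H$ is again ordinary. Ordinary gap sets are admissible, and $G'$ is realized over ${\mathbb C}$ by specialization. This proves (a), and also (b) in this case.

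Suppose next that $D$ annihilates no element of $F\setminus K$, and that $H$ is special. Then $\nu=n_1$. At most one gap exceeds $\lambda$, since otherwise $D$ would annihilate a ratio $\omega_\ell/\omega_{\ell'}$. Thus $G=\{1,\dots,g-1,\ell_g\}$ and $J=\{\ell_g\}$. The differential $\omega_{\ell_g}$ vanishes at $P$, and to order $\ell_g-1$ at $\infty$, so $\ell_g\le2g-2$. This is (I) with $G'=\{1\}$ and $e=\ell_g$.

For special $H$ we have found a common divisor of $J$ greater than one in both cases. The gap $1$ is then not in $J$, so $\lambda\ge1$. All integers strictly between $\lambda$ and $\nu$ belong to $J$, so there is at most one of them.
\end{proof}

\section{The hidden hierarchies and their hodograph solutions}

Take a complex curve with data $(C,\infty,z)$ and distinct finite points $P_1,\dots,P_N$. Near each $P_i$ let $w$ be a holomorphic function with a nondegenerate critical point at $P_i$ and critical value $\kappa_i^0$. Remove the small discs $|w-\kappa_i^0|<\epsilon$ around these points, with positively oriented boundaries $\Gamma_i$. For $\kappa$ close to $\kappa^0$, glue in the discs
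\begin{equation}\label{discs}
s_i^2=w-\kappa_i,\qquad |w-\kappa_i^0|<\epsilon ,
\end{equation}
matching the values of $w$ along $\Gamma_i$. We obtain a family of curves $C_\kappa$ with a common outer part, which contains $\infty$ and carries the parameter $z$. We write again $P_i$ for the point $s_i=0$.

There are two basic instances. If $w$ is a local parameter on the base of a covering, we move branch points of the covering. If $dw=\eta$ is a rational differential, then $\eta$ extends to each $C_\kappa$, and we move simple zeros of $\eta$ while keeping its periods fixed (compare \cite{Wo}).

Outside a proper analytic subset of the $\kappa$-space the semigroup of $C_\kappa$ at $\infty$ is constant, and the $a_{nj}$ are holomorphic. We call this semigroup $H$ and work on this open set. The derivative $D_i=\partial/\partial\kappa_i$ is taken at fixed $w$, so
\[
D_is_j=-\frac{\delta_{ij}}{2s_i}.
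\]
Hence $D_iQ_n$ is meromorphic on $C_\kappa$, and $D_i$ is a Schiffer derivation at $P_i$ with $c=-\frac12$. Put $\theta_i=\theta_{P_i}$ and $\psi_{n,i}=Q_n'(P_i)$, both with respect to $s_i$.

\begin{Lemma}\label{darboux}
For $i\neq j$, and with $\beta_{ij}=\frac12\theta_i(P_j)$, we have
\[
D_j\theta_i=\beta_{ij}\theta_j,\qquad D_j\psi_{n,i}=\beta_{ij}\psi_{n,j}.
\]
\end{Lemma}

\begin{proof}
By (\ref{local}), $D_j\theta_i-\beta_{ij}\theta_j$ has no finite poles. By (\ref{theta}) it has no terms $z^{-r}dz/z$ with $r\notin H$, so it vanishes. The second formula is the expansion of the first at $\infty$.
\end{proof}

Near a given $\kappa$, choose a finite combination $p=\sum c_nQ_n$ with constant coefficients such that $p'(P_i)\ne0$ for all $i$. Write $\partial_n=\partial/\partial t_n$ and $\partial_x=\sum c_n\partial_n$.

\begin{Proposition}\label{riem}
The family $C_{\kappa(t)}$ solves (\ref{hier}) if and only if
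\begin{equation}\label{riemann}
\frac{\partial\kappa_i}{\partial t_n}=\frac{dQ_n}{dp}(P_i)\,\frac{\partial\kappa_i}{\partial x},
\qquad i=1,\dots,N,\quad n\in H,\ n>0.
\end{equation}
\end{Proposition}

\begin{proof}
By (\ref{rauch}),
\[
\partial_ma_{nj}-\partial_na_{mj}
=-\frac12\sum_i\big(\psi_{n,i}\,\partial_m\kappa_i-\psi_{m,i}\,\partial_n\kappa_i\big)\,\omega_j(P_i).
\]
Elements of $W^\perp$ take arbitrary values at $P_1,\dots,P_N$. So (\ref{hier}) holds exactly when every bracket vanishes, and this is (\ref{riemann}).
\end{proof}

For functions $f_j$ holomorphic near $\Gamma_j$ and independent of $\kappa$, consider the hodograph equations
\begin{equation}\label{hodo}
\Omega_i(t,\kappa):=\sum_nt_n\psi_{n,i}(\kappa)
+\frac1{2\pi\mathrm i}\sum_{j=1}^N\oint_{\Gamma_j}f_j\,\theta_i=0,
\qquad i=1,\dots,N.
\end{equation}
Here the origin of the times may be placed at any point.

\begin{Theorem}\label{hodograph}
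Near a solution of (\ref{hodo}) at which all $D_i\Omega_i$ are nonzero, these equations define a solution $\kappa(t)$ of (\ref{riemann}). Conversely, let $\kappa_i(x)$ be holomorphic data on the line $t_n=c_nx$, with $\kappa_i'(0)\ne0$ for all $i$. Then (\ref{riemann}) has a unique local holomorphic solution with these data, and it is given by (\ref{hodo}) for suitable $f_j$. In particular, the flows (\ref{riemann}) commute.
\end{Theorem}

\begin{proof}
Lemma \ref{darboux} gives $D_j\Omega_i=\beta_{ij}\Omega_j$ for $j\neq i$. The Jacobian matrix of (\ref{hodo}) is therefore diagonal on its solutions. Implicit differentiation gives $\partial_n\kappa_i=-\psi_{n,i}/D_i\Omega_i$, which implies (\ref{riemann}).

For the converse, center the construction at $\kappa(0)$ and take the discs small. Let $X_j$ be the inverse function of $\kappa_j(x)$, and let $p_j(s_j,x)$ denote $p$ on the $j$-th disc of $C_{\kappa(x)}$. Define
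\[
S_j=-2\int_0^{s_j}p_j\big(r,X_j(w-r^2)\big)\,X_j'(w-r^2)\,r\,dr,
\qquad w=\kappa_j(x)+s_j^2 .
\]
This function is holomorphic on the disc and is $O(s_j^2)$. At fixed $w$ we have $\partial_xs_j=-\kappa_j'/(2s_j)$, so $\partial_xS_j=p$. On the outer part put $S=\int_0^xp\,dx$, and set $f_j=S_j|_{x=0}$. Then $S_j=S+f_j$ on $\Gamma_j$.

The differential $S_j\theta_i$ is holomorphic on the $j$-th disc. The coefficient of $z^n$ in $S$ is $c_nx$ for positive $n\in H$. Hence
\[
0=\frac1{2\pi\mathrm i}\sum_j\oint_{\Gamma_j}S_j\theta_i
=\res(S\theta_i)+\frac1{2\pi\mathrm i}\sum_j\oint_{\Gamma_j}f_j\theta_i=\Omega_i
\]
along the line. Differentiating in $x$ gives $p'(P_i)+\kappa_i'D_i\Omega_i=0$, so $D_i\Omega_i\ne0$. The first part now provides a solution with the given data. It is unique because (\ref{riemann}) determines all its Taylor coefficients.
\end{proof}

For double coverings of the line with $w=k$, the system (\ref{riemann}) is ${\rm BH}_g$. The next example is its elliptic counterpart.

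\begin{Example}
Let $C$ be a double covering of ${\mathbb C}/\Lambda$ branched at $u=0,\kappa_1,\dots,\kappa_N$, where $N=2g-3$. Put $u=z^{-2}$ and $b=\frac12\sum\kappa_j$. For generic $\kappa$ the gaps are $2$ and $1,3,\dots,2g-3$. In terms of the Weierstrass functions $\sigma$ and $\zeta$,
\[
Q_{2g-1}=\frac{\sigma(u+b)}{\sigma(b)\,\sigma(u)^{1+N/2}}
\prod_j\Big(\frac{\sigma(u-\kappa_j)}{\sigma(-\kappa_j)}\Big)^{1/2},
\]
\[
Q_{2g+1}=\Big(\zeta(u)-\zeta(u+b)+\frac12\sum_j\zeta(\kappa_j)\Big)Q_{2g-1}.
\]
Indeed, both expressions are odd, have no finite poles, and are normalized as in (\ref{basis}). With $x=t_{2g-1}$ we obtain
\[
\frac{\partial\kappa_i}{\partial t_{2g+1}}
=\Big(\zeta(\kappa_i)+\frac12\sum_j\zeta(\kappa_j)
-\zeta\Big(\kappa_i+\frac12\sum_j\kappa_j\Big)\Big)\frac{\partial\kappa_i}{\partial x}.
\]
For related elliptic systems see \cite{OS}.
\end{Example}

\section{Classification of the solutions and of the strata}

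Let $W(t)$ be any solution on a special stratum. We use the notation of Section 2, so the $\partial_m$ are commuting derivations of $K$. We first encode all the flows in one quadratic vector field.

\begin{Lemma}\label{phi}
There is $\Phi\in K((z^{-1}))(dz)^{-2}$ such that
\[
\partial_mQ_n-\Phi\,dQ_m\,dQ_n\in W\qquad\text{for all } m,n .
\]
\end{Lemma}

\begin{proof}
Put $\partial_0=0$. Define a $K$-bilinear map $B:W\times W\to K((z^{-1}))/W$ by $B(Q_m,Q_n)=\partial_mQ_n$. For $f\in W$ we have $B(Q_m,f)=\partial_mf$ modulo $W$, so $B$ is a derivation in its second argument. By (\ref{hier}) it is symmetric, hence a derivation in both. It therefore factors through a $W$-linear map on the module of quadratic differentials regular at finite points. This module is projective of rank one, since $C$ is smooth. The map thus lifts to $K((z^{-1}))$, and the lift is multiplication by some $\Phi$.
\end{proof}

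The Weierstrass condition makes $\Phi$ algebraic. We use Ostrowski's theorem \cite{Os,Kol} in the following form. Let $y_1,\dots,y_k\in K((z^{-1}))$ have rational differentials $dy_i$. If they are linearly independent over $K$ modulo $F$, then they are algebraically independent over $F$.

\begin{Lemma}\label{rational}
For $0<n<\ell$ with $n\in H$ and $\ell\in G$, we have $\Phi\,dQ_n\,\omega_\ell\in W$. In particular, $\Phi$ is rational.
\end{Lemma}

\begin{proof}
Put $q=dQ_n\,\omega_\ell$ and $y=\Phi q$. Since $a_{n\ell}=0$,
\[
0=\partial_ma_{n\ell}=\res(\omega_\ell\,\partial_mQ_n)=\res(y\,dQ_m)=-\res(Q_m\,dy)
\]
for all $m$. So $dy\in W^\perp$, and it remains to prove that $y\in F$.

Let $v_m=\Phi\,dQ_m$ and $\nabla_m=\partial_m-L_{v_m}$, where $L$ is the Lie derivative. By Lemma \ref{phi}, $\nabla_m$ preserves $W$. It commutes with $d$, so it preserves $W^\perp$ and all spaces of rational tensors. In particular $d(\nabla_my)\in W^\perp$.

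Fix distinct positive $m,r\in H$. The commutator $[\nabla_m,\nabla_r]$ is a vector field preserving $F$, hence rational. Write $\Phi=\varphi\,(dz)^{-2}$, let primes denote $z$-derivatives in this proof, and put $\Delta=Q_m'Q_r''-Q_r'Q_m''$. Using (\ref{hier}) and $L_v\varphi=v\varphi'-2v'\varphi$, we find
\[
[v_m,v_r]=\varphi^2\Delta,\qquad
\partial_mv_r-\partial_rv_m=(\nabla_m\varphi)Q_r'-(\nabla_r\varphi)Q_m'+2\varphi^2\Delta .
\]
Therefore
\[
-[\nabla_m,\nabla_r]=(\nabla_m\Phi)\,dQ_r-(\nabla_r\Phi)\,dQ_m
+\Phi^2\,(dQ_m)^2\,d\Big(\frac{dQ_r}{dQ_m}\Big).
\]
The coefficient of $\Phi^2$ is a nonzero rational cubic differential. Substituting $\Phi=y/q$, we get
\[
y^2\in F+Fy+F\,\nabla_my+F\,\nabla_ry .
\]
If $y\notin F$, extend $y$ to a $K$-basis, modulo $F$, of the span of $y,\nabla_my,\nabla_ry$. The last formula is then a nontrivial algebraic relation for this basis, contrary to Ostrowski's theorem.
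\end{proof}

It follows that $\partial_m=\nabla_m+v_m$ preserves $F$. At a finite point, $\partial_ms$ has the same polar part as $\Phi\,dQ_m\,ds$, because $\nabla_m$ preserves $W$. If $\Phi$ has no finite poles, all $\partial_m$ are regular at all finite points and the solution is stationary.

Assume from now on that the solution is not stationary, and let $P_1,\dots,P_N$ be the finite poles of $\Phi$. Elements of $W$ have arbitrary finite jets at these points. So for each $i$ there is $f=\sum b_nQ_n\in W$ such that $\Phi\,df$ has a simple pole at $P_i$ and no other finite pole. Then
\begin{equation}\label{Di}
D_i=\sum_nb_n\partial_n
\end{equation}
is a Schiffer derivation at $P_i$. Let $\lambda_i,\nu_i,J_i$ be its invariants from Section 2.

\begin{Lemma}\label{simple}
The poles $P_i$ of $\Phi$ are simple. For $i\ne j$ and a local parameter $s$ at $P_j$, we have $D_is=O(s)$.
\end{Lemma}

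\begin{proof}
By Lemma \ref{rational}, the first claim follows if some product $dQ_n\,\omega_\ell$ with $n<\ell$ has a simple zero at $P_i$. If $n_1<\lambda_i$, take $(n,\ell)=(n_1,\lambda_i)$. If $\nu_i<\ell_g$, take $(n,\ell)=(\nu_i,\ell_g)$. In either case one factor is nonzero at $P_i$. The other is annihilated by $D_i$ and has a simple zero by Lemma \ref{fixed}. The remaining case $\lambda_i<n_1<\ell_g<\nu_i$ is excluded by Proposition \ref{key}(c).

At $P_j$ we may now write $\partial_ms=A_m/s+B_m+O(s)$, where not all $A_m$ vanish. By (\ref{local}), the coefficient of $s^{-2}$ in $\partial_m\partial_rs=\partial_r\partial_ms$ gives $B_mA_r=B_rA_m$. So $B_m=\mu A_m$ with $\mu$ independent of $m$. A combination of the $\partial_m$ with no pole at $P_j$ therefore has no constant term there.
\end{proof}

The second claim is the analogue of the Gibbons-Tsarev equation for the motion of critical points \cite{GT}. We use it to compare the different points $P_i$.

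\begin{Lemma}\label{cut}
We have $\lambda_j<\nu_i$ for all $i,j$.
\end{Lemma}

\begin{proof}
Suppose on the contrary that $\lambda_1<\nu_1<\lambda_2<\nu_2$, and write $\theta_i=\theta_{P_i}$. By (\ref{local}) and Lemma \ref{simple}, the finite poles of $D_1\theta_2$ are at most double poles without residue at $P_1$ and $P_2$. By (\ref{theta}), its expansion contains only terms $z^{-n}dz/z$ with $n\in H$ and $n\ge\nu_2$. The argument of Lemma \ref{darboux} then gives $D_1\theta_2=A\theta_2+B\theta_1$ with $A,B\in K$. The coefficient of $z^{-\nu_1}dz/z$ shows that $B=0$. Hence $D_1$ annihilates the normalized differential
\[
\hat\theta=\frac{\theta_2}{Q_{\nu_2}'(P_2)}=(z^{-\nu_2}+\cdots)\frac{dz}{z}.
\]
It also annihilates $\omega_{\lambda_2}$, since $\lambda_2>\lambda_1$, and so it annihilates the nonconstant function $\hat\theta/\omega_{\lambda_2}$.

Apply Proposition \ref{key}(a) to $D_1$. Both differentials are pull-backs, so the integer $e\ge2$ divides $\lambda_2$ and $\nu_2$, as well as all of $J_1$. Since $\nu_2-\lambda_2\le2$, we get $e=2$ and $\nu_2=\lambda_2+2$, with $\lambda_2$ even. The odd number $\lambda_2-1$ exceeds $\lambda_1$ and is not in $J_1$, so it is not a gap. Therefore it lies in $J_2$. So does $\lambda_2+1$, which is between $\lambda_2$ and $\nu_2$. These two odd numbers are coprime, contradicting Proposition \ref{key}(c) for $D_2$.
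\end{proof}

We can now describe the solutions.

\begin{Theorem}\label{solutions}
Let $H$ be special, and let $W(t)$ be a non-stationary solution of (\ref{hier}) on $\Sigma_H$. Then at least one of the differentials
\[
\eta=dQ_{n_1},\qquad \eta=\omega_{\ell_g}
\]
has an expansion in $z$ independent of $t$. Near a generic time, $W(t)$ is the ring of the curve $C_{\kappa(t)}$ obtained as in (\ref{discs}) by moving $N\ge1$ simple zeros of $\eta$. Here $N\le2g+n_1-1$ in the first case, and $N\le2g-1-\ell_g$ in the second. The functions $\kappa_i(t)$ satisfy (\ref{riemann}) and are given by the hodograph equations (\ref{hodo}).
\end{Theorem}

\begin{proof}
If $\nu_i>n_1$ for all $i$, then every $D_i$ annihilates $\eta=dQ_{n_1}$. Otherwise Lemma \ref{cut} gives $\lambda_j<n_1<\ell_g$ for all $j$, and every $D_j$ annihilates $\eta=\omega_{\ell_g}$. Since the poles of $\Phi$ are simple, each $\partial_m$ differs from a $K$-linear combination of the $D_i$ by a derivation regular at all finite points. Such a derivation annihilates all $a_{nj}$. Hence $\partial_m\eta=0$. By Lemma \ref{fixed} the $P_i$ are simple zeros of $\eta$, and the bounds on $N$ count the finite zeros of $\eta$.

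Near a generic time $t^0$, the $P_i$ are disjoint holomorphic sections of the family of curves. The $\partial_m$ are commuting meromorphic vector fields on its total space, which lift $\partial/\partial t_m$. They are holomorphic at all finite points other than the $P_i$. Since $\partial_mz=0$, they are also holomorphic at $\infty$ and tangent to that section.

Their flows therefore identify the complement of small discs around the $P_i(t^0)$ with a part of each nearby curve, preserving $z$ and $\eta$. The rest of that curve consists of discs, each containing one simple zero of $\eta$. Take a primitive $w$ of $\eta$ on each disc, independent of $t$ near the boundary. Then $w=\kappa_i(t)+s_i^2$, so the curve is $C_{\kappa(t)}$.

Write $\Phi=(\varphi_i/s_i+O(1))(ds_i)^{-2}$ at $P_i$. From $\partial_mw=0$ we get
\[
\partial_m\kappa_i=-2\varphi_i\,Q_m'(P_i),\qquad \varphi_i\ne0 .
\]
The matrix $(Q_m'(P_i))$ has rank $N$, so $t\mapsto\kappa$ is a submersion. Thus all $C_\kappa$ with $\kappa$ near $\kappa(t^0)$ have semigroup $H$. Moreover $\partial_x\kappa_i\ne0$. Proposition \ref{riem} and Theorem \ref{hodograph} complete the proof.
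\end{proof}

It remains to show that each admissible stratum is reached by the construction of Section 3.

\begin{Theorem}\label{strata}
The hierarchy (\ref{hier}) has a non-stationary solution on $\Sigma_H$ if and only if the gap set of $H$ is admissible.
\end{Theorem}

\begin{proof}
Ordinary gap sets are admissible. If $H$ is special, a non-stationary solution provides the Schiffer derivation (\ref{Di}), and $G$ is admissible by Proposition \ref{key}(b).

Conversely, let $G$ be admissible, and choose a pointed curve $(C_0,\infty_0)$ of genus $\gamma$ with gap set $G'$. Put $\delta=e$ in case (I) and $\delta=e+1$ in case (II). The inequalities in (I) and (II) say that
\[
N:=2g-2-\delta(2\gamma-2)-(e-1)\ge1 .
\]
We construct a covering of $C_0$ of degree $\delta$ whose monodromy group is the symmetric group $S_\delta$. It will have monodromy $\alpha=(1\,2\,\cdots\,e)$ at $\infty_0$, and $N$ further simple branch points.

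If $\gamma=0$, then $\delta=e$ and $N=2g+e-1$. Write $\alpha^{-1}$ as a product of $e-1$ adjacent transpositions, and append $2g$ copies of $(1\,2)$. If $\gamma\ge1$, take all $N$ transpositions equal to $\tau=(\delta-1\ \ \delta)$. Then $\alpha$ and $\tau$ generate $S_\delta$. Since $N\equiv e-1$ modulo $2$, the product $\alpha\tau^N$ is a cycle of odd length. Such a cycle is conjugate to its square, so it is a commutator, and the relation in the fundamental group can be satisfied. In both cases Riemann's existence theorem gives a connected covering $C\to C_0$, of genus $g$ by the choice of $N$.

Let $\infty$ be the point of index $e$ over $\infty_0$, and move the $N$ branch points as in Section 3. The Schiffer derivation $\partial/\partial\kappa_1$ annihilates all functions pulled back from $C_0$. So the covering $\pi$ of Lemma \ref{fixed} fits into a chain $C\to C'\to C_0$ with $\deg\pi\ge2$. The group $S_\delta$ is primitive, hence $C'=C_0$. By Proposition \ref{key}(a), the gap set of $C_\kappa$ at $\infty$ is $G$ for generic $\kappa$. Theorem \ref{hodograph} now gives solutions on $\Sigma_H$, which are non-stationary by (\ref{rauch}).
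\end{proof}

Recall that $H$ is called symmetric if $\ell_g=2g-1$. This includes the semigroups of all $(n,s)$-curves.

\begin{Corollary}\label{symmetric}
Let $H$ be symmetric with $g\ge2$. If $2\notin H$, every solution on $\Sigma_H$ is stationary. If $2\in H$, every solution conserves $Q_2$, and a solution with $Q_2=z^2$ at one time is a solution of ${\rm BH}_g$.
\end{Corollary}

\begin{proof}
The differential $\omega_{2g-1}$ has no finite zeros, so $\lambda_i=2g-1$ for any non-stationary solution. Then $D_i$ annihilates the $Q_n$ with $n<2g-1$. By Proposition \ref{key}(c), the $g-1$ positive elements of $H$ below $2g-1$ have a common divisor greater than one. They must be $2,4,\dots,2g-2$. Thus $n_1=2$, and $Q_2$ is conserved as in the proof of Theorem \ref{solutions}.
\end{proof}

\begin{Example}
Among the $27$ numerical semigroups of genus at most five, exactly seven are not admissible. Their gap sets are
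\begin{gather*}
\{1,2,5\},\quad\{1,2,3,7\},\quad\{1,2,4,7\},\quad\{1,2,3,4,9\},\quad\{1,2,3,5,9\},\\
\{1,2,3,6,7\},\qquad\{1,2,4,5,8\}.
\end{gather*}
The first five are symmetric. For the last two, any choice of $\lambda<\nu$ puts two coprime numbers in $J$. All the remaining semigroups are of type (I) with $\gamma\le1$.

The series (II) is needed in higher genus. For $e=6$, $G'=\{1,3,5\}$ and $g=18$, it gives $G=\{1,\dots,16,18,30\}$. A presentation of type (I) would require $(e,\gamma)=(2,10)$, $(3,7)$ or $(6,4)$, and each of these violates the inequality in (I).
\end{Example}

\section{Further extensions and discussion}

Proposition \ref{key}(a) also applies without reference to the hierarchy. Take a primitive covering of an arbitrary curve, and a simple ramification point different from the marked point. After a generic small displacement of this one branch point, the gap set at the marked point is the one described in that proposition. For earlier results on such gap sequences, see \cite{Co} for coverings of the line and \cite{KOh} for double coverings.

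Theorem \ref{solutions} is local and holds at generic times. The hodograph equations show two ways in which a solution can break down while the points $P_i$ remain distinct. It has a gradient catastrophe where some $D_i\Omega_i$ vanishes, as in the hyperelliptic case \cite{KK,KMM2}. The curve $C_\kappa$ may also acquire a more special semigroup, and then the basis (\ref{basis}) ceases to exist. The second possibility is absent for ${\rm BH}_g$. We have not studied the continuation of solutions through either locus.

Finally, two hypotheses limit the classification. On ordinary strata the proof of Lemma \ref{rational} has no pair $n<\ell$ to start from. Theorem \ref{strata} covers these strata, but we do not classify their solutions, which for $g=0$ are all the solutions of the dKP hierarchy. Smoothness of the curves enters in Lemma \ref{phi}, and families of singular curves are not covered. It would be interesting to treat such families, and also curves with several points at infinity, which include the dispersionless Jaulent-Miodek hierarchies of \cite{KK}.

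\begin{thebibliography}{KMM2}

\bibitem[Co]{Co} M. Coppens, \emph{Weierstrass points with two prescribed non-gaps}, Pacific J. Math. \textbf{131} (1988), 71--104.

\bibitem[Di]{Di} S. Diaz, \emph{Tangent spaces in moduli via deformations with applications to Weierstrass points}, Duke Math. J. \textbf{51} (1984), 905--922.

\bibitem[FP]{FP} E. V. Ferapontov and M. V. Pavlov, \emph{Quasiclassical limit of coupled KdV equations. Riemann invariants and multi-Hamiltonian structure}, Physica D \textbf{52} (1991), 211--219.

\bibitem[GT]{GT} J. Gibbons and S. P. Tsarev, \emph{Reductions of the Benney equations}, Phys. Lett. A \textbf{211} (1996), 19--24.

\bibitem[KK]{KK} Y. Kodama and B. G. Konopelchenko, \emph{Singular sector of the Burgers-Hopf hierarchy and deformations of hyperelliptic curves}, arXiv:nlin/0205012.

\bibitem[KoKo]{KoKo} A. Kokotov and D. Korotkin, \emph{A new hierarchy of integrable systems associated to Hurwitz spaces}, arXiv:math-ph/0112051.

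\bibitem[Kol]{Kol} E. R. Kolchin, \emph{Algebraic groups and algebraic dependence}, Amer. J. Math. \textbf{90} (1968), 1151--1164.

\bibitem[KOh]{KOh} J. Komeda and A. Ohbuchi, \emph{On double coverings of a pointed non-singular curve with any Weierstrass semigroup}, Tsukuba J. Math. \textbf{31} (2007), 205--215.

\bibitem[KMM1]{KMM1} B. Konopelchenko, L. Mart\'{\i}nez Alonso and E. Medina, \emph{A classification of integrable quasiclassical deformations of algebraic curves}, arXiv:nlin/0604048.

\bibitem[KMM2]{KMM2} B. Konopelchenko, L. Mart\'{\i}nez Alonso and E. Medina, \emph{Hodograph solutions of the dispersionless coupled KdV hierarchies, critical points and the Euler-Poisson-Darboux equation}, arXiv:1003.2892.

\bibitem[KO1]{KO1} B. G. Konopelchenko and G. Ortenzi, \emph{Birkhoff strata of Sato Grassmannian and algebraic curves}, arXiv:1005.2053.

\bibitem[KO2]{KO2} B. G. Konopelchenko and G. Ortenzi, \emph{Algebraic varieties in Birkhoff strata of the Grassmannian ${\rm Gr}^{(2)}$: Harrison cohomology and integrable systems}, arXiv:1102.0700.

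\bibitem[KO3]{KO3} B. G. Konopelchenko and G. Ortenzi, \emph{Cohomological, Poisson structures and integrable hierarchies in tautological subbundles for Birkhoff strata of Sato Grassmannian}, arXiv:1306.4571.

\bibitem[Kr]{Kr} I. M. Krichever, \emph{The $\tau$-function of the universal Whitham hierarchy, matrix models and topological field theories}, Comm. Pure Appl. Math. \textbf{47} (1994), 437--475.

\bibitem[Od]{Od} A. Odesskii, \emph{Integrable structures of dispersionless systems and differential geometry}, arXiv:1609.08969.

\bibitem[OS]{OS} A. Odesskii and V. Sokolov, \emph{Integrable pseudopotentials related to elliptic curves}, arXiv:0810.3879.

\bibitem[Os]{Os} A. Ostrowski, \emph{Sur les relations alg\'ebriques entre les int\'egrales ind\'efinies}, Acta Math. \textbf{78} (1946), 315--318.

\bibitem[Ra]{Ra} H. E. Rauch, \emph{Weierstrass points, branch points, and moduli of Riemann surfaces}, Comm. Pure Appl. Math. \textbf{12} (1959), 543--560.

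\bibitem[Ts]{Ts} S. P. Tsarev, \emph{The geometry of Hamiltonian systems of hydrodynamic type. The generalized hodograph method}, Math. USSR-Izv. \textbf{37} (1991), 397--419.

\bibitem[Wo]{Wo} S. A. Wolpert, \emph{Schiffer variations and Abelian differentials}, arXiv:1508.01100.

\end{thebibliography}

\end{document}
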